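\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\newcommand{\dC}{\mathbb{C}}
\newcommand{\dQ}{\mathbb{Q}}
\newcommand{\dZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\ord}{\mathrm{ord}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ann}{Ann}

\begin{document}
\title{Hodge ideals of strongly Koszul free divisors: a short proof}
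\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Casta\~no Dom\'{\i}nguez, Narv\'aez Macarro and Sevenheck showed that the Hodge filtration on the meromorphic functions along a strongly Koszul free divisor $\{h=0\}$ lies in the order filtration, and they determined it from a factor of the Bernstein-Sato polynomial. We give a short proof of their theorem. It rests on the fact that the total order filtration on $\cD[s]h^s$ is the filtration by degree in $s$. This replaces the involutive bases and the compatibility of three filtrations used in the earlier proofs. The required symmetry of the Bernstein-Sato polynomial is also proved directly.
\end{abstract}

{\renewcommand{\thefootnote}{}\footnotetext{2020 \emph{Mathematics Subject Classification.} 32C38, 14F10, 32S35, 32S40.}}

\section{Introduction}

Let $D$ be a reduced divisor in an $n$-dimensional complex manifold $X$, and let $j:U=X\setminus D\hookrightarrow X$ be the inclusion. The left $\cD_X$-module $\cO_X(*D)$ underlies M.~Saito's mixed Hodge module $j_*\dQ^H_U[n]$ (see \cite{Sai90}), so it carries a Hodge filtration $F^H_\bullet$ by coherent $\cO_X$-modules. Comparing it with the pole order filtration $P_k\cO_X(*D)=\cO_X((k+1)D)$, $k\geq0$, Musta\c{t}\u{a} and Popa \cite{MP19} defined the \emph{Hodge ideals} by
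$$
F^H_k\cO_X(*D)=\cI_k(D)\cdot P_k\cO_X(*D).
$$
Casta\~no Dom\'{\i}nguez, Narv\'aez Macarro and Sevenheck \cite{CNS22} determined these ideals for the following class of divisors, which includes all free hyperplane arrangements. The purpose of this note is to simplify the proof of their main result.

\begin{definition}[see \cite{Sai80,Nar15}]\label{def:SK}
The divisor $D$ is \emph{free} if the sheaf $\Theta_X(-\log D)$ of logarithmic vector fields is locally free. In that case, choose at $p\in D$ a reduced equation $h$ and a basis $\delta_1,\ldots,\delta_n$, and write $\delta_i(h)=a_ih$. Let $T_\bullet$ be the total order filtration on $\cD_{X,p}[s]$, in which $s$ counts as an operator of order one. Then $D$ is \emph{strongly Koszul} if, for every $p\in D$, the symbols
$$
h,\quad g_1:=\sigma(\delta_1)-a_1s,\quad\ldots,\quad g_n:=\sigma(\delta_n)-a_ns
$$
form a regular sequence in $\Gr^T\cD_{X,p}[s]=\cO_{X,p}[\xi_1,\ldots,\xi_n,s]$.
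\end{definition}

The \emph{order filtration} is $F^{\ord}_k\cO_X(*D):=F_k\cD_X\cdot\cO_X(D)$. Given a reduced equation $h$ of $D$, with graph embedding $i_h:X\hookrightarrow\dC_t\times X$, put
$$
\cN:=i_{h,+}\cO_X(*D)=\bigoplus_{l\geq0}\cO_X(*D)\otimes\partial_t^l.
$$
This module has a Hodge filtration $F^H_\bullet\cN$ and a canonical $V$-filtration $V^\bullet_{\can}\cN$ along $\{t=0\}$. It also has the \emph{induced} $V$-filtration $V^k_{\ind}\cN:=V^k\cD_{\dC_t\times X}\cdot(h^{-1}\otimes1)$. (In \cite{CNS22}, $F^{\ord}$ and $V_{\ind}$ are introduced through cyclic presentations with generators $h^{-1}$ and $h^{-1}\otimes 1$, which amounts to the same.) Finally, let $b_h(s)$ be the Bernstein-Sato polynomial of $h$, and put
$$
\beta(s):=\prod_{\alpha\in(0,1),\ b_h(\alpha-1)=0}(s+\alpha)^{l_\alpha},
$$
where $l_\alpha$ is the multiplicity of the root $\alpha-1$.

\begin{theorem*}[{\cite{CNS22}; see Proposition \ref{prop:V} and Theorem \ref{thm:Hodge} below}]
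Let $D\subset X$ be a strongly Koszul free divisor with reduced equation $h$. Then:
\begin{enumerate}
\item $F^H_\bullet\cO_X(*D)\subset F^{\ord}_\bullet\cO_X(*D)\subset P_\bullet\cO_X(*D)$.
\item $V^0_{\can}\cN=V^1_{\ind}\cN+\beta(\partial_tt)\,V^0_{\ind}\cN$.
\item For every $k\in\dZ$,
$$
F^H_k\cO_X(*D)\otimes1=\left(\partial_tF^H_k\cN+V^0_{\can}\cN\right)\cap\left(F^{\ord}_k\cO_X(*D)\otimes1\right).
$$
\end{enumerate}
\end{theorem*}

Part 1 is local and needs no global equation. In part 2 one may use the Bernstein-Sato polynomial of $h$ on $X$, when it exists, or work on the stalk at $(0,p)$ with the local one at $p$.

The main work in \cite{CNS22} goes into the first inclusion of part 1. There, the logarithmic comparison theorem and an Euler vector field give a presentation of $\cN$ over $\cD_{\dC_t\times X}$. The relations are shown to be an involutive basis for the order filtration, and their symbols to be one for the $V$-filtration. A criterion of M.~Saito on three filtrations then gives a compatibility between $F^{\ord}$ and $V_{\ind}$, which is used to clear powers of $t$ (see \cite[Lemma 3.5 to Corollary 4.3]{CNS22}). Bath and Dakin \cite{BD24}, and then Dakin \cite{Dak24}, extended the theorem to certain non-free divisors and to $\dQ$-divisors. Their work is the closest to ours, since they already use $\cD_X[s]h^{s-1}$ and the degree in $\partial_t$. They keep, however, the Gr\"obner basis argument and the three filtrations.

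We replace this whole chain by the identity
\begin{equation}\label{eq:key}
\{u\in\cD_{X,p}[s]\,h^{s-1}\mid\deg_su\leq k\}=T_k\cD_{X,p}[s]\cdot h^{s-1},
\end{equation}
which is proved by inspecting one leading coefficient. Given part 2, the inclusion $F^H_k\subset F^{\ord}_k$ follows from \eqref{eq:key} on setting $s=0$. We need no presentation of $\cN$, no Euler field and no comparison theorem.

Part 2 depends on the symmetry $b_h(-s-2)=\pm b_h(s)$, which the papers above quote from Narv\'aez Macarro \cite{Nar15}. It is obtained there from a duality formula for Lie-Rinehart algebras. We prove it by carrying out his duality idea on one explicit complex. Thus we quote no result on strongly Koszul divisors. Apart from basic facts on logarithmic forms and on $\cN$, we use the existence of $b_h$ and of $V_{\can}$, Kashiwara's theorem that the roots of $b_h$ are negative rational numbers \cite{Kas76}, and M.~Saito's formulas \eqref{eq:closed} and \eqref{eq:open} for the Hodge filtration of a direct image.

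Section \ref{sec:T} proves \eqref{eq:key} and the symmetry. Section \ref{sec:V} proves part 2 of the theorem, and section \ref{sec:H} proves parts 1 and 3. In section \ref{sec:I} we read off the known formulas for the Hodge ideals.

\section{Filtration by total order on $\cD[s]h^s$}\label{sec:T}

This section contains the only two uses of the strong Koszul hypothesis. The theorem is trivial away from $D$, so we fix $p\in D$, local coordinates $x_1,\ldots,x_n$, and $\delta_i,a_i,g_i$ as in Definition \ref{def:SK}. Write
$$
\cO:=\cO_{X,p},\qquad\cD:=\cD_{X,p},\qquad A:=\cD[s],\qquad N:=\cN_{(0,p)}.
$$
The elements $h,g_1,\ldots,g_n$ are homogeneous and lie in the unique maximal homogeneous ideal of $\cO[\xi,s]$. They therefore form a regular sequence in any order.

Following Malgrange (\cite{Mal75}, see also \cite[Proposition 2.5]{MP20}), we identify the $\cD$-modules $N$ and $\cO[h^{-1},s]\,h^s$ by
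\begin{equation}\label{eq:Malgrange}
m\otimes\partial_t^l=(-1)^l\,s(s-1)\cdots(s-l+1)\,m\,h^{s-l}.
\end{equation}
Then $s$ acts as $-\partial_tt$, and $t$ acts by the substitution $s\mapsto s+1$. By \eqref{eq:Malgrange}, the degree of an element in $\partial_t$ equals its degree in $s$. We write $N_k$ for the set of elements of degree at most $k$, so that $N_k=0$ for $k<0$.

The next lemma gives \eqref{eq:key} for $e=-1$, the inclusion $\supset$ being obvious. Its case $k=-1$ is the known description of the annihilator of $h^s$, and we use the same reduction of symbols as in that case (see \cite[Proposition 1.15]{CN09} and \cite[Proposition 1.11]{Nar15}). The point is that this reduction needs only the leading coefficient of $Ph^s$ to vanish.

\begin{lemma}\label{lem:degree}
Let $e,k\in\dZ$ and $P\in A$. If $Ph^{s+e}\in N_k$, then
$$
P\in T_kA+\sum_{i=1}^nA\,\bigl(\delta_i-(s+e)a_i\bigr).
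$$
In particular, the operators $\delta_i-(s+e)a_i$ generate the annihilator of $h^{s+e}$ in $A$.
\end{lemma}

\begin{proof}
Suppose that $P\in T_mA$ with $m>k$ and $m\geq0$. Let $\overline P(\xi,s)$ be its class in $\Gr^T_mA$, and put $h'=(h'_{x_1},\ldots,h'_{x_n})$. The chain rule gives
$$
Ph^{s+e}=\left(h^{-m}\,\overline P(h',h)\,s^m+\text{terms of lower degree in }s\right)h^{s+e},
$$
so $\overline P(h',h)=0$. Each field $h\partial_{x_\mu}$ is logarithmic. Expanding it in the basis $\delta_1,\ldots,\delta_n$ shows that $h\xi_\mu-sh'_{x_\mu}\in(g_1,\ldots,g_n)$. Modulo this ideal, homogeneity now gives
$$
h^m\,\overline P(\xi,s)=\overline P(h\xi,hs)\equiv\overline P(sh',sh)=s^m\,\overline P(h',h)=0.
$$
As $h$ is not a zero divisor modulo $(g_1,\ldots,g_n)$, we get $\overline P=\sum_i\overline Q_ig_i$, where the $\overline Q_i\in\Gr^T_{m-1}A$ are the classes of some $Q_i\in T_{m-1}A$. The operator $P-\sum_iQ_i(\delta_i-(s+e)a_i)$ lies in $T_{m-1}A$ and has the same effect on $h^{s+e}$ as $P$. We conclude by induction on $m$. The last assertion is the case $k=-1$.
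\end{proof}

We turn to the symmetry theorem. The transposition in the proof below goes back to the duality computation of Castro-Jim\'enez and Ucha \cite{CU02}. For a Spencer resolution of $Ah^s/Ah^{s+1}$, compare \cite[\S~3]{NS19}.

\begin{proposition}[{\cite[Theorem 4.1]{Nar15}}]\label{prop:sym}
The Bernstein-Sato polynomial $b(s)$ of $h$ at $p$ satisfies $b(-s-2)=\pm b(s)$. Its roots therefore lie in $\dQ\cap(-2,0)$.
\end{proposition}

\begin{proof}
Let $\Omega^\bullet$ be the stalk at $p$ of the logarithmic de Rham complex. As $D$ is free, $\Omega^\bullet$ is the exterior algebra over $\cO$ on the basis $\omega_1,\ldots,\omega_n$ dual to $\delta_1,\ldots,\delta_n$, and $\Omega^n$ is generated by $\nu:=dx_1\wedge\cdots\wedge dx_n/h$ (see \cite[\S~1]{Sai80}). For $c\in\dC[s]$, let $K_c$ be $\Omega^\bullet\otimes_\cO A$ with the differential
$$
\nabla_c(\eta\otimes P)=d\eta\otimes P+\sum_{i=1}^n(\omega_i\wedge\eta)\otimes(\delta_i+ca_i)P.
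$$
This is the de Rham differential of the left $\cD$-module $A$, twisted by the closed form $c\,dh/h=c\sum_ia_i\omega_i$. So $K_c$ is a complex of free right $A$-modules, and $\nabla_c\circ h=h\circ\nabla_{c+1}$. Let $C$ be the cone of the morphism $h:K_{s+2}\to K_{s+1}$, placed in degrees $0,\ldots,n+1$.

Filter $K_c^q$ by the submodules $\Omega^q\otimes T_{\bullet+q}A$. The graded complex of $C$ is then the Koszul complex of $h,\sigma(\delta_1)+a_1s,\ldots,\sigma(\delta_n)+a_ns$. Up to $s\mapsto-s$, this is the regular sequence of Definition \ref{def:SK}. The filtration is exhaustive and bounded below, so $C$ is a free resolution of its top cohomology
$$
E:=K_{s+1}^n\big/\bigl(hK_{s+1}^n+\nabla_{s+1}K_{s+1}^{n-1}\bigr).
$$

We claim that $b(s)$ kills $E$. Let $P\mapsto P^*$ be the anti-automorphism of $A$ which fixes $\cO[s]$ and sends $\partial_{x_\mu}$ to $-\partial_{x_\mu}$. The contractions $\eta_i:=\iota_{\delta_i}\nu$ form a basis of $\Omega^{n-1}$, and $d\eta_i=(\dv\delta_i-a_i)\nu$. Hence
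$$
\nabla_{s+1}(\eta_i\otimes1)=\nu\otimes(\delta_i+\dv\delta_i+sa_i)=-\nu\otimes(\delta_i-sa_i)^*.
$$
Thus $E\cong A/I^*$, where $I:=Ah+\sum_iA(\delta_i-sa_i)$. The functional equation $b(s)h^s\in Ah^{s+1}$ and Lemma \ref{lem:degree} give $b(s)\in I$. Since $b(s)=b(s)^*$ is central, the claim follows.

Multiplication by $b(s)$ on the free resolution $C$ is therefore homotopic to zero. On $C^0=A$ it thus factors, right $A$-linearly, through the first differential
$$
A\longrightarrow A^{n+1},\qquad 1\longmapsto\bigl(h,\ \delta_1+(s+2)a_1,\ \ldots,\ \delta_n+(s+2)a_n\bigr).
$$
This means that $b(s)\in Ah+\sum_iA(\delta_i+(s+2)a_i)$. Substituting $-s-2$ for $s$, we get $b(-s-2)\in I$, and so $b(-s-2)h^s\in Ah^{s+1}$. Hence $b(s)$ divides $b(-s-2)$, and the two agree up to sign. The roots of $b$ are negative rational numbers by \cite{Kas76}, so by symmetry they exceed $-2$.
\end{proof}

\section{Comparison of the two $V$-filtrations}\label{sec:V}

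In this section we prove part 2 of the theorem. As in \cite[Proposition 3.3]{CNS22}, the underlying idea is Kashiwara's comparison of good $V$-filtrations through the eigenvalues of $\theta:=\partial_tt=-s$ (see \cite{Kas83}).

Only the integer steps $V^k:=V^k_{\can}N$ are needed. Recall (\cite{Kas83}, \cite[\S~3.1]{Sai88}) that they form a decreasing exhaustive filtration by finitely generated modules over $R:=V^0\cD_{\dC_t\times X,(0,p)}$. One has $tV^k\subset V^{k+1}$, with equality for $k\geq1$, and $V^k/V^{k+1}$ is killed by a polynomial in $\theta$ whose roots lie in $[k,k+1)$.

\begin{proposition}\label{prop:V}
We have $V^0_{\ind}N=Ah^{s-1}$, $V^1_{\ind}N=Ah^s$ and
$$
V^0=Ah^s+\beta(\theta)\,Ah^{s-1}.
$$
\end{proposition}

\begin{proof}
We use only that $b_h(s)h^s\in Ah^{s+1}$ and that the roots of $b_h$ lie in $(-2,0)$. By Proposition \ref{prop:sym}, this holds for the local Bernstein-Sato polynomial, and also for the global one, which is the least common multiple of the local ones.

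Put $M^k:=Ah^{s+k-1}$ for $k\in\dZ$. This is a decreasing exhaustive filtration of $N$, with $tM^k=M^{k+1}$. We have $R=A\cdot\cO_{\dC_t\times X,(0,p)}$, and a function $f(t,x)$ acts on $m\otimes1$ as $f(h,x)$. Hence $M^k=R\cdot(h^{k-1}\otimes1)$, which equals $V^k_{\ind}N$ for $k\geq0$. The quotient $M^k/M^{k+1}$ is killed by $b_h(k-1-\theta)$, whose roots in $\theta$ lie in $(k-1,k+1)$.

By finite generation, $M^0\subset V^{-c}$ and $V^1\subset M^{-c}$ for some $c$. Applying powers of $t$, we find $e\geq1$ with
$$
M^e\subset V^0\qquad\text{and}\qquad V^e\subset M^1.
$$
The operator $\theta$ is locally finite on $N/V^0$ and on $N/M^0$, with negative eigenvalues. It is locally finite on $M^1/M^e$ and on $V^0/V^e$, with non-negative eigenvalues. So the natural maps $M^1/M^e\to N/V^0$ and $V^0/V^e\to N/M^0$ are zero, that is,
$$
M^1\subset V^0\subset M^0.
$$
Now write $b_h(-1-\theta)=\beta(\theta)\gamma(\theta)$. By the definition of $\beta$, its roots are negative and those of $\gamma$ are non-negative. We have $\gamma(\theta)\beta(\theta)M^0\subset M^1\subset V^0$, and $\gamma(\theta)$ is injective on $N/V^0$. Hence $M^1+\beta(\theta)M^0\subset V^0$. Conversely, $\beta(\theta)$ is bijective on $V^0/V^e$, so
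$$
V^0=V^e+\beta(\theta)V^0\subset M^1+\beta(\theta)M^0.
$$
This proves the formula.
\end{proof}

\begin{remark}
For $k<0$ we have $\partial_tM^{k+1}=\theta M^k$, and $\theta$ is bijective on $M^k/M^{k+1}$. So $M^k=M^{k+1}+\partial_tM^{k+1}$, and $M^k=V^k_{\ind}N$ for all $k\in\dZ$. With the indices shifted by $k$, the proof above gives $V^k=V^{k+1}_{\ind}N+\beta(\theta-k)V^k_{\ind}N$, for any $h$ such that the roots of $b_h$ lie in $(-2,0)$. This is the general form of part 2 stated in \cite[Proposition 3.3]{CNS22}.
\end{remark}

\section{Determination of the Hodge filtration}\label{sec:H}

We now combine Lemma \ref{lem:degree} and Proposition \ref{prop:V} with the construction of the Hodge filtration. Let $j':\dC_t^*\times X\hookrightarrow\dC_t\times X$ be the inclusion. For any reduced $h$, M.~Saito's formulas for the direct images under $i_h$ and $j'$ (\cite[(1.8.6) and Proposition 4.2]{Sai93}) read
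\begin{align}
F^H_{k+1}\cN&=\bigoplus_{l\geq0}F^H_{k-l}\cO_X(*D)\otimes\partial_t^l,\label{eq:closed}\\
F^H_{k+1}\cN&=\sum_{l\geq0}\partial_t^l\left(V^0_{\can}\cN\cap j'_*(j')^*F^H_{k+1-l}\cN\right).\label{eq:open}
\end{align}
On $U$, the sheaf $F^H_k\cO_X(*D)$ is $\cO_U$ for $k\geq0$ and zero for $k<0$. Write $F^H_k$ and $F^{\ord}_k=F_k\cD\cdot h^{-1}$ for the stalks at $p$ of the two filtrations on $\cO_X(*D)$.

\begin{theorem}\label{thm:Hodge}
For every $k\in\dZ$ we have $F^H_k\subset F^{\ord}_k\subset\cO\,h^{-k-1}$ and
$$
F^H_k\otimes1=\left(\partial_tF^H_kN+V^0\right)\cap\left(F^{\ord}_k\otimes1\right).
$$
\end{theorem}

\begin{proof}
A section of $\cO_X(*D)$ which vanishes on $U$ is zero. So by \eqref{eq:closed}, a section of $\cN$ lies in $F^H_{k+1}\cN$ over $\{t\neq0\}$ exactly when its degree in $\partial_t$ is at most $k$. Thus \eqref{eq:open} becomes
\begin{equation}\label{eq:rec}
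F^H_{k+1}N=\sum_{l\geq0}\partial_t^l\,(V^0\cap N_{k-l})=(V^0\cap N_k)+\partial_tF^H_kN.
\end{equation}
Let $\ev:N\to\cO[h^{-1}]$ take the coefficient of $\partial_t^0$. By \eqref{eq:Malgrange}, this is evaluation at $s=0$, so $\ev(P(s)h^{s-1})=P(0)h^{-1}$ for $P\in A$. Applying $\ev$ to \eqref{eq:closed} and \eqref{eq:rec}, we obtain
\begin{equation}\label{eq:ev}
F^H_k=\ev(V^0\cap N_k).
\end{equation}
Proposition \ref{prop:V} and Lemma \ref{lem:degree} give
$$
V^0\cap N_k\subset Ah^{s-1}\cap N_k=T_kA\cdot h^{s-1}.
$$
Setting $s=0$ yields $F^H_k\subset F^{\ord}_k$. The inclusion $F^{\ord}_k\subset\cO h^{-k-1}$ follows from the Leibniz rule.

If $m\in F^H_k$, then $m\in F^{\ord}_k$, and $m\otimes1\in F^H_{k+1}N\subset\partial_tF^H_kN+V^0$ by \eqref{eq:closed} and \eqref{eq:rec}. Conversely, let $m\in F^{\ord}_k$ satisfy $m\otimes1=\partial_tu+v$ with $u\in F^H_kN$ and $v\in V^0$. Both $\partial_tu$ and $m\otimes1$ lie in $N_k$ (note that $m=0$ if $k<0$). So $v\in V^0\cap N_k$, and $m=\ev(v)\in F^H_k$ by \eqref{eq:ev}.
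\end{proof}

This completes the proof of the theorem in the introduction. The intermediate formula \eqref{eq:ev} holds for every reduced $h$ and is known. It is a form of \cite[Theorem A$'$]{MP20}; see \cite[Corollary 1.2]{DY25}, and \cite[\S~2]{BD24}, where it is also turned into an intersection formula.

\section{Formulas for Hodge ideals}\label{sec:I}

The same two ingredients give the description of the Hodge ideals that is used for computations. Compare \cite[Corollary 4.8, Theorem 5.2 and Corollary 5.3]{CNS22}; the closed form below is that of \cite[Theorem 1.6]{BD24}.

\begin{corollary}\label{cor:ideals}
Let $J\subset A$ be the left ideal generated by $h$, $\beta(-s)$ and the operators $\delta_i-(s-1)a_i$. Then for $k\geq0$,
$$
\cI_k(D)_p\cdot h^{-k-1}=F^H_k=\{P(0)h^{-1}\mid P\in J\cap T_kA\}.
$$
In particular, $\cI_0(D)_p=J\cap\cO$, and $F^{\ord}_{k-r}\subset F^H_k$ for $r=\deg\beta$.
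\end{corollary}

\begin{proof}
Proposition \ref{prop:V} says that $V^0=Jh^{s-1}$. Lemma \ref{lem:degree} then gives $V^0\cap N_k=(J\cap T_kA)h^{s-1}$, and we apply \eqref{eq:ev}. For the last inclusion, take $P=Q\beta(-s)$ with $Q\in F_{k-r}\cD$, and note that $\beta(0)\neq0$.
\end{proof}

For example, if $D$ has normal crossings, then $-1$ is the only root of $b_h$. So $r=0$ and $F^H_\bullet=F^{\ord}_\bullet$.

\begin{remark}
The argument also applies to non-free divisors. Let $h$ be any reduced germ, and put $L:=\Ann_Ah^{s-1}$. The ideal $\Gr^TL$ always contains the elements $h\xi_\mu-sh'_{x_\mu}$. Suppose that $h$ is not a zero divisor modulo $\Gr^TL$. Then the proof of Lemma \ref{lem:degree}, with $\Gr^TL$ in place of $(g_1,\ldots,g_n)$, shows that $Ph^{s-1}\in N_k$ implies $P\in T_kA+L$. If moreover the roots of $b_h$ lie in $(-2,0)$, then Theorem \ref{thm:Hodge} and Corollary \ref{cor:ideals} follow as before, with $J=Ah+A\beta(-s)+L$. Since $h\notin\Gr^TL$, the first assumption holds whenever $\Gr^TL$ is prime, that is, when $h$ is parametrically prime. This recovers the local statements of \cite[Theorems 1.5 and 1.6]{BD24} without using their hypothesis of Euler homogeneity.
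\end{remark}

\end{document}
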